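\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Smo}{\mathbb{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gf}{\mathcal{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\Nr}{\mathrm{N}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Qf}{\mathfrak{Q}}

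\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unitary quasi-isogenies in Morava stabilizer groups]{Unitary quasi-isogenies in Morava stabilizer groups:\\ density and its exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n\ge 3$ and any two distinct primes $p$ and $l$, we construct a principally polarized abelian variety of dimension $n$ over a finite field whose unitary quasi-isogenies with $l$-power denominators are dense in the $n$-th Morava stabilizer group at $p$. For a positive proportion of all $l$, a single variety over $\F_p$ suffices. For all large $m$ we compute the exact height of the quasi-isogenies needed to reach every element of the stabilizer group modulo $p^m$.

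On the way, we solve the approximation problem for norm-one tori of arbitrary CM-fields which was left open by N.~Naumann, and we find up to a constant factor the height needed to reach most elements of given reduced norm. We also show that $2n$ is the least dimension in which automorphisms alone can be dense.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much of $K(n)$-local stable homotopy theory at a prime $p$ is encoded in the Morava stabilizer group $\Smo_n=\Oh_n^*$, where $\Oh_n$ is the endomorphism ring of a one-dimensional formal group of height $n$ over $\overline{\F}_p$. One would like to replace this profinite group by a dense subgroup of geometric origin. For $n=2$, M.~Behrens and T.~Lawson did so using isogenies of super-singular elliptic curves \cite{BL2}, in connection with the resolution of the $K(2)$-local sphere in \cite{B}. For $n\ge 3$, N.~Naumann \cite[Theorem 25]{N} found an abelian variety $A/\F_{p^n}$ of the least possible dimension $n$ such that $\End(A)[1/l]^*$ is dense in $\Smo_n$ for suitable primes $l$.

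The group which occurs in the theory of topological automorphic forms \cite{BL1} is much smaller. It depends on a polarization $\lambda$ of $A$, with Rosati involution $*$:
\begin{equation}\label{gamma}
\Gamma_l:=\left\{\gamma\in\End(A)\left[\tfrac1l\right]\;\middle|\;\gamma^*\gamma=1\right\}\subseteq\Smo_n .
\end{equation}
The best result on (\ref{gamma}) known to us is \cite[Corollary 21 and Remark 22]{N}, cf.\ \cite[Theorem 14.2.1]{BL1}. It assumes that a $*$-stable maximal order is given, and yields density for some $l$ if $n$ is odd and $2$ is unramified in the center. In the remaining cases it requires $p\neq 2$, inverts $2$ in addition to $l$, and only bounds the index of the closure.

Our first main result, Theorem \ref{main}, removes these restrictions and lets one prescribe $l$. For \emph{all} $n\ge3$, \emph{all} $p$ and \emph{all} $l\ne p$ there is a \emph{principally} polarized $(A,\lambda)$ of dimension $n$ for which (\ref{gamma}) is dense. Moreover, there is such a pair over the prime field $\F_p$ which works for a positive proportion of all $l$.

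Our second main result, Theorem \ref{exact}, says how fast $\Gamma_l$ fills $\Smo_n$. The height $H(\gamma)$ is the least degree of an isogeny $\phi:B\to A$ such that $\gamma\phi$ is an isogeny. If $\Gamma_l$ is dense and $m$ is large, then the least $R$ such that every element of $\Smo_n$ is congruent modulo $q=p^m$ to some $\gamma\in\Gamma_l$ with $H(\gamma)\le R$ is exactly
\[ R=l^{\,e\lfloor (p-1)p^{m-1}/(2w)\rfloor}. \]
Here $w$ and $e$ are read off from the group of reduced norms of $\Gamma_l$: $w$ is the order of its torsion subgroup, and $e$ is the least positive valuation of its elements at a prime above $l$. The exponential growth in $q$ is caused by the reduced norm alone. Among elements of reduced norm $1$, the proportion reached at height $R$ tends to $0$ as $R/q^{n+1}\to0$ and to $1$ as $R/q^{n+1}\to\infty$, see Theorem \ref{threshold}. We do not determine the height needed to reach \emph{every} element of reduced norm $1$, but show that it lies between constant multiples of $q^{2n}$ and $q^{2n+2}$.

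The spectral approach to such questions goes back to \cite{LPS}; see \cite{DMZ} for Ramanujan complexes attached to unitary groups of skew-fields. The idea of compensating for non-tempered representations by a density estimate is due to P.~Sarnak and X.~Xue \cite{SX}. It is applied to lifting and cutoff in \cite{GK} and \cite{DEP}, where the density hypothesis allows a loss of $q^{\varepsilon}$ or of a power of $\log q$. Thresholds sharp up to a constant are known for Ramanujan graphs of large girth \cite{NS}. The new point in Theorem \ref{threshold} is that there is no such loss for any $n$, prime or not, and that the estimate is uniform in the reduced norm. It rests on a lossless density estimate, Proposition \ref{densityest}, which we prove by amplification in the sense of \cite{IS}.

The paper has the following structure. In section \ref{arith} we solve the approximation problem for definite unitary groups over arbitrary CM-fields; the underlying problem for tori is raised in \cite[subsection 4.2]{N} and treated there in a special case. In section \ref{geo} we construct the polarized abelian varieties. Section \ref{bounded} contains the quantitative approximation theorem. In section \ref{appl} we deduce the main results, and show in Theorem \ref{noprime} that without a polarization the prime $l$ can be dispensed with in dimension $2n$ but in no smaller dimension. Automorphic forms are used only in section \ref{bounded} and subsection \ref{rate}.

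\section{Arithmetic}\label{arith}

Let $L$ be a CM-field with maximal real subfield $k$, and $D$ a central simple $L$-algebra of degree $d\ge2$ with a positive involution $*$ of the second kind. We write $\U/k$ for its unitary group, $\T/k$ for the norm-one torus of $L/k$, $\Nr:\U\to\T$ for the reduced norm and $\SU:=\ker(\Nr)$. We fix an arbitrary compact open subgroup $C=\prod_vC_v\subseteq\U(\A_{k,f})$ and a finite set $P\ne\emptyset$ of finite places of $k$, and put $C_P:=\prod_{v\in P}C_v$. For a finite set $S$ of finite places disjoint from $P$ let
\begin{align*}
\Gamma_S&:=\{\gamma\in\U(k)\mid \gamma\in C_v\text{ for all finite }v\notin S\}\subseteq C_P,\\
\Lambda_S&:=\{t\in\T(k)\mid t\in\Nr(C_v)\text{ for all finite }v\notin S\}\subseteq\Nr(C_P).
\end{align*}
The group $W:=\Lambda_\emptyset$ is a finite group of roots of unity.

\subsection{Reduction to the torus}

The following version of \cite[Theorem 14]{N} needs no integral models, and hence no hypothesis on orders or on the prime $2$.

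\begin{prop}\label{closure}
If $\SU$ is isotropic at some place in $S$, then $\Nr(\Gamma_S)=\Lambda_S$ and the closure of $\Gamma_S$ in $C_P$ is $\{x\in C_P\mid\Nr(x)\in\overline{\Lambda_S}\}$.
\end{prop}

\begin{proof}
The fiber of $\Nr$ over $t\in\T(k)$ is an $\SU$-torsor. It has points at all real places, where $\Nr$ is the determinant of a compact unitary group. By the Hasse principle \cite[Theorem 6.6]{PR} it has a rational point $\gamma_0$. In particular,
\begin{equation}\label{onto}
\Nr(\U(k))=\T(k).
\end{equation}
Assume now that $t\in\Lambda_S$, and take any $x\in C_P$ with $\Nr(x)=t$. Consider the set of all $g\in\SU(\A_{k,f}^S)$ such that $g\gamma_0$ lies in $\prod_{v\notin S}C_v$ and has its $P$-component in a given open neighborhood of $x$. This set is open, and it is non-empty by the definition of $\Lambda_S$. By strong approximation \cite[Theorem 7.12]{PR} it meets $\SU(k)$. Hence $\Nr(\Gamma_S)=\Lambda_S$ and, taking $t=1$, the closure $\overline{\Gamma_S}$ contains $C_P\cap\ker(\Nr)$. Finally $\Nr(\overline{\Gamma_S})=\overline{\Lambda_S}$ by compactness.
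\end{proof}

\subsection{The commutative case}

We call a finite place $v\notin P$ \emph{good} if $\Nr(C_v)$ is the maximal compact subgroup of $\T(k_v)$. By Lang's theorem and Hensel's lemma, almost all places are good. The group $\Nr(C_P)$ is compact and open in $\prod_{v\in P}\T(k_v)$. So $\Nr(C_P)/W$ is infinite, and is the product of a finite group and finitely many groups $\Z_r$. Let $g\ge1$ be its minimal number of topological generators.

\begin{theorem}\label{primes}
i) If $S$ consists of good places and $\Gamma_S\subseteq C_P$ is dense, then $S$ contains at least $g$ places which split in $L$.

ii) There is a set $S$ of $g$ good places, avoiding any given finite set, such that $\Gamma_S\subseteq C_P$ is dense. If $g=1$, the places $v$ for which $\Gamma_{\{v\}}$ is dense have positive lower density.
\end{theorem}

\begin{proof}
i) Choose a place of $L$ above each split place in $S$. Since $\T(k_v)$ is compact for non-split $v$ and all places in $S$ are good, the valuations at the chosen places embed $\Lambda_S/W$ into $\Z^{s}$, where $s$ is the number of split places in $S$. As $\Lambda_S\supseteq\Nr(\Gamma_S)$ is dense in $\Nr(C_P)$, we get $s\ge g$.

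ii) Let $\Sigma$ be a finite set of finite places which contains $P$ and the given set, and outside of which all places are good, $L/k$ is unramified and $D$ is split. Let $O\subseteq\Nr(C_P)$ be open and non-empty. We claim that $\Lambda_{\{v\}}$ meets $O$ for a set of split places $v\notin\Sigma$ of positive lower density.

By Hilbert's Theorem 90, the open set
\[ O':=\Big\{\alpha\in\prod_{u\in\Sigma}(L\otimes_kk_u)^*\;\Big|\;\alpha/\overline\alpha\in O\times\prod_{u\in\Sigma-P}\Nr(C_u)\Big\} \]
is non-empty. By weak approximation it contains some $\alpha_0\in L^*$. Choose a modulus $\mathfrak m$ of $L$, divisible exactly by the primes above $\Sigma$, such that $\alpha_0\alpha_1\in O'$ whenever $\alpha_1\equiv1\bmod\mathfrak m$. Let $\af$ be the prime-to-$\mathfrak m$ part of $(\alpha_0)$. The prime ideals $\mathfrak w$ of degree one in the ray class of $\af$ modulo $\mathfrak m$ have positive density. Each of them is of the form $\alpha_1\af$ with $\alpha_1\equiv1\bmod\mathfrak m$, and lies above a split place $v\notin\Sigma$. The element $\alpha:=\alpha_0\alpha_1$ lies in $O'$ and is a unit away from $\mathfrak m\mathfrak w$. Hence $\alpha/\overline\alpha\in\Lambda_{\{v\}}\cap O$, which proves the claim.

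The Frattini subgroup of $\Nr(C_P)/W$ is open, so being a system of topological generators is an open condition. Applying the claim to small neighborhoods of lifts of $g$ generators, we find distinct places $v_1,\dots,v_g$ such that $\Lambda_S$ is dense in $\Nr(C_P)$ for $S=\{v_1,\dots,v_g\}$. Since $\SU(k_{v_1})\simeq\Sl_d(k_{v_1})$, Proposition \ref{closure} applies.
\end{proof}

\begin{cor}\label{quadratic}
Let $k=\Q$ and $P=\{p\}$ with $p$ split in $L$. If $p=2$, assume that $-1\in W$. Then $\Gamma_{\{l\}}\subseteq C_p$ is dense for a set of primes $l$ of positive lower density.
\end{cor}

\begin{proof}
The group $\Nr(C_p)/W$ is open in $\Z_p^*/W$, which is procyclic. So $g=1$.
\end{proof}

In particular, in \cite[Corollary 21]{N} the index can always be made $1$, without inverting $2$.

\section{The geometry of some abelian varieties}\label{geo}

From now on we fix a prime $p$ and an integer $n\ge3$. All finite fields have characteristic $p$, and $\End$ without a subscript refers to endomorphisms over $\overline\F_p$.

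We use Honda--Tate theory in the following form \cite{T}. A Weil $p^f$-number $\pi$ determines a simple abelian variety $B/\F_{p^f}$ up to isogeny. Its endomorphism algebra is a skew-field with center $\Q(\pi)$. At a place $v\mid p$ its invariant is $s_v[\Q(\pi)_v:\Q_p]$, where $s_v=v(\pi)/v(p^f)$ is the slope of the corresponding factor of $B[p^\infty]$, and it splits at all other finite places. If its degree is $d$, then $2\dim B=d\,[\Q(\pi):\Q]$.

\subsection{Principal polarizations}

The next result is an instance of a classical class group argument from complex multiplication; compare the criteria of E.~Howe \cite{Ho}. We give the proof because we need to control the endomorphism ring.

\begin{prop}\label{principal}
Let $B$ be an abelian variety of dimension $n$ over a finite field $\F$, and $E\subseteq\End_\F(B)\otimes\Q$ a CM-field of degree $2n$ with maximal real subfield $E^+$. Assume that

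a) every prime of $E$ above $p$ has residue field $\F_p$ and differs from its complex conjugate,

b) some finite prime of $E^+$ ramifies in $E$.

\noindent Then $B$ is $E$-linearly $\F$-isogenous to a variety $A$ with $\Oh_E\subseteq\End_\F(A)$ which has a principal polarization over $\F$.
\end{prop}

\begin{proof}
After an isogeny, $\Oh_E$ acts on $B$. We let $x\in\Oh_E$ act on dual varieties by $\overline x^\vee$. For a prime $\Qf$ of $E$, the group scheme $B[\Qf]$ has order $|\Oh_E/\Qf|$. It has no proper non-zero $\Oh_E$-stable subgroup scheme: it is a line over $\Oh_E/\Qf$ if $\Qf\nmid p$, and has order $p$ otherwise. By induction on the degree, the kernel of an $\Oh_E$-linear isogeny $\phi$ between such varieties is therefore the $\af(\phi)$-torsion for a unique ideal $\af(\phi)$.

This ideal is determined by the orders of the primary parts of $\ker(\phi)$. So it is multiplicative in $\phi$, extends to quasi-isogenies, and satisfies $\af(\phi^\vee)=\overline{\af(\phi)}$ by Cartier duality. A quasi-isogeny with $\af(\phi)=(1)$ is an isomorphism.

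Let $\lambda_0$ be a polarization of $B$ over $\F$, and $(e_i)$ an orthogonal basis of $E$ for the form $\tr(x\overline y)$. Multiplication by $x$ is adjoint to multiplication by $\overline x$ for this form. Hence a suitable positive multiple $\lambda_1$ of $\sum_i\tr(e_i\overline e_i)^{-1}e_i^\vee\lambda_0e_i$ is an $\Oh_E$-linear polarization.

We claim that $\af:=\af(\lambda_1)$ comes from $E^+$. As $\af=\overline\af$, only primes ramified in $E/E^+$ matter, and by a) these lie above rational primes $r\ne p$. On $T_rB\simeq\Oh_E\otimes\Z_r$ the Weil pairing of $\lambda_1$ is $\tr(\xi x\overline y)$ with $\overline\xi=-\xi$, and $\af\otimes\Z_r$ is $\xi$ times the different of $E/\Q$. The different of $E/E^+$ is locally generated by an element $\vartheta-\overline\vartheta$. Since $\xi(\vartheta-\overline\vartheta)$ is fixed by conjugation, the claim follows.

By b), $E$ is not contained in the narrow Hilbert class field of $E^+$. So every narrow ideal class of $E^+$ is a norm from $E$, and we can write $c\af=\bfr\overline\bfr$ with $c\in E^+$ totally positive. After scaling, $c$ and $\bfr$ are integral. Let $\phi:B\to A:=B/B[\bfr]$ be the projection. The quasi-isogeny $\lambda:=(\phi^\vee)^{-1}\lambda_1c\,\phi^{-1}$ has $\af(\lambda)=(1)$, so it is an isomorphism. It is a polarization because its pull-back $\lambda_1c$ is one.
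\end{proof}

\subsection{Admissible pairs}\label{admissible}

We call a principally polarized abelian variety $(A,\lambda)$ of dimension $n$ over a finite field \emph{admissible with center $K$} if
\begin{itemize}
\item $D:=\End(A)\otimes\Q$ is a skew-field of degree $n$ whose center $K$ is imaginary quadratic, and $\Oh_K\subseteq\End(A)$;
\item $p\Oh_K=\p\overline\p$ is split, and $A[\p^\infty]$ is a one-dimensional formal group of height $n$.
\end{itemize}
We write $d_K$ for the discriminant of $K$.

\begin{theorem}\label{existence}
i) Every imaginary quadratic field in which $p$ splits is the center of an admissible pair.

ii) Let $\epsilon:=1$ if $p=2$ and $\epsilon:=-1$ otherwise. There is an admissible pair over $\F_p$ with Weil polynomial $x^{2n}-\epsilon px^n+p^n$. Its center is $\Q(\sqrt{1-4p^{n-2}})$ and all its endomorphisms are defined over $\F_{p^n}$.
\end{theorem}

\begin{proof}
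i) Choose $h\ge1$ such that $(\p\overline\p^{\,n-1})^h$ has a generator $\pi$. This is a Weil $p^{nh}$-number. The associated variety $B$ has slopes $1/n$ and $(n-1)/n$ at $\p$ and $\overline\p$. So its endomorphism algebra $D$ has degree $n$, we have $\dim B=n$, and the factor of $B[p^\infty]$ at $\p$ is formal of height $n$ and dimension one. No power of $\pi$ is rational, so $D$ does not grow under extension of the base field.

Fix a prime $r\mid d_K$. By weak approximation there is a monic rational polynomial of degree $n$ which has $n$ real roots, is Eisenstein at $p$, and is integral at $r$ with irreducible reduction. Let $E^+$ be the field it defines and $E:=KE^+$. Then $E/K$ is totally ramified at $\p$ and $\overline\p$, so $E$ splits $D$ and embeds into it over $K$. Also $E/E^+$ is ramified above $r$. Now apply Proposition \ref{principal}.

ii) Let $\pi$ be a root of $x^2-\epsilon px+p^n$. Then $K=\Q(\pi)$ is the stated field, and the Newton polygon shows that $p$ splits and $(\pi)=\p\overline\p^{\,n-1}$. Up to sign, this is the Weil number of \cite[Proposition 23]{N}. A root $\pi_0$ of $x^n-\pi$ is a Weil $p$-number. This polynomial is Eisenstein at $\p$, so $E:=\Q(\pi_0)$ is a CM-field of degree $2n$ in which $\p$, and hence $\overline\p$, is totally ramified.

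All local invariants attached to $\pi_0$ vanish. So the associated variety $B/\F_p$ has dimension $n$ and $\End_{\F_p}(B)\otimes\Q=E$. Over $\F_{p^n}$ its Frobenius is $\pi$, and by comparing dimensions it becomes isogenous to the variety in i) with $h=1$.

It remains to check condition b) of Proposition \ref{principal}. Since $E=KE^+$, it suffices to find a prime of $E^+$ with odd ramification index over some $r\mid d_K$. If $n$ is odd, there is one above every $r$. Let $n=2s$, so that $s\ge2$. The positive integer $M:=2p^{s-1}-\epsilon$ is congruent to $3$ modulo $4$, so some prime $r\nmid2p$ divides it to an odd power. As $4p^{n-2}-1=M(M+2\epsilon)$ with coprime factors, we have $r\mid d_K$.

Define the monic polynomial $Q\in\Z[y]$ of degree $s-1$ by
\[ Q(x+p/x)=\frac{x^s-(p/x)^s}{x-p/x}. \]
From $(\pi_0^s-\overline\pi_0^{\,s})^2=\epsilon p-2p^s$ we see that the minimal polynomial of the generator $\pi_0+\overline\pi_0$ of $E^+$ is
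\[ (y^2-4p)\,Q(y)^2+pM . \]
Modulo $r$, it has the root $2\sqrt p\in\overline\F_r$ with odd multiplicity. By Hensel's lemma it has a factor of odd degree, and hence an irreducible factor of odd degree, over the maximal unramified extension of $\Q_r$. This factor gives the required prime of $E^+$.
\end{proof}

Given an admissible pair, we use the notation of section \ref{arith} with $L=K$, the Rosati involution $*$, $P=\{p\}$ and
\[ C_r:=\{g\in\End(A)\otimes\Z_r\mid g^*g=1\}. \]
Then $\Gamma_l:=\Gamma_{\{l\}}$ is the group (\ref{gamma}), and $\Gamma_\emptyset$ is the finite group $\Aut(A,\lambda)$. We put $\Lambda_l:=\Lambda_{\{l\}}$.

\begin{prop}\label{local}
i) Restriction to $A[\p^\infty]$ identifies $C_p$ with $\Smo_n$.

ii) For $r\neq p$, $C_r$ is the unitary group of a perfect hermitian form on the free $\Oh_K\otimes\Z_r$-module $T_rA$ of rank $n$.

iii) Every prime $r\ne p$ is good, except possibly $r=2$ when $d_K$ is even. If $d_K$ is odd, then $W=\Oh_K^*$ and $\Lambda_l=\{t\in\Oh_K[1/l]\mid t\overline t=1\}$.
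\end{prop}

\begin{proof}
For every prime $r$, the map $\End(A)\otimes\Z_r\to\End_{\Oh_K}(A[r^\infty])$ is injective with torsion-free cokernel. Both sides have rank $2n^2$, so it is bijective. For $r=p$ the target is $\End(A[\p^\infty])\times\End(A[\overline\p^\infty])$ and $*$ exchanges the factors, which gives i).

For $r\ne p$ the Weil pairing is $\tr(\Psi(x,y)/\sqrt{d_K})$ for a hermitian form $\Psi$. This form is perfect because $\lambda$ is principal and $\sqrt{d_K}$ generates the different. This gives ii).

Unless $r=2$ divides $d_K$, the trace $\Oh_K\otimes\Z_r\to\Z_r$ is onto. Then $\tr\,\Psi(x,y)=\Psi(x+y,x+y)-\Psi(x,x)-\Psi(y,y)$ is a unit for some $x,y$, so $\Psi(z,z)$ is a unit for some $z$. This vector spans an orthogonal direct summand, and scaling it shows that $\Nr(C_r)$ contains every unit of norm one. Together with $\Nr(\Smo_n)=\Z_p^*$, this gives iii).
\end{proof}

\section{Approximation of local units with bounded height}\label{bounded}

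In this section we fix an admissible pair and a prime $l\ne p$ which splits in $K$, say $l\Oh_K=\lf\overline\lf$. All constants, including those implied by $\ll$, $\gg$, $\asymp$ and $O$, depend only on $(A,\lambda)$ and $l$. The letter $q$ denotes a power $p^m$ with $m\ge1$.

The group $\Lambda_l$ has finite index in the group of $l$-units of norm one, and $l$ is good. Hence
\[ \Lambda_l=W\times\beta^\Z \]
for some $\beta$ of infinite order. For $t\in\Lambda_l$ we put $H(t):=l^{|v_\lf(t)|}$. (This is the height of $t$ as a reduced norm; we never regard $t$ as a quasi-isogeny.) We embed $K$ into $K_\p=\Q_p$ and define
\[ \Ff_t(q):=\{x\in(\Oh_n/q)^*\mid\Nr(x)\equiv t\bmod q\}. \]
The ring $\Oh_n$ contains the integers of the unramified extension of $\Q_p$ of degree $n$, so $\Nr(1+q\Oh_n)=1+q\Z_p$. Thus $|\Ff_t(q)|$ is independent of $t$ and $|\Ff_t(q)|\asymp q^{n^2-1}$. Let $\theta(t,q,R)$ be the proportion of elements of $\Ff_t(q)$ which are represented by some $\gamma\in\Gamma_l$ with $\Nr(\gamma)=t$ and $H(\gamma)\le R$.

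\begin{theorem}\label{threshold}
There is a constant $c$ such that for all $q$, all $t\in\Lambda_l$ and all $R\ge H(t)$
\[ 1-c\left(\frac{q^{n+1}}{R}\right)^{n/2}\le\theta(t,q,R)\le c\left(\frac{R}{q^{n+1}}\right)^{n-1}. \]
\end{theorem}

The proof occupies the remainder of this section.

\subsection{Heights}

Let $\widehat T:=\prod_{r\ne p}T_rA$. For $g\in\U(\A_f^p)$ put
\[ H(g):=[\widehat T:\widehat T\cap g^{-1}\widehat T]. \]
For $\gamma\in\U(\Q)\cap C_p$ this is the height defined in the introduction: the minimal $\phi$ is the isogeny corresponding to the lattice $\widehat T\cap\gamma^{-1}\widehat T$. We have $H(gg')\le H(g)H(g')$. Since $g$ preserves volumes, we also have $H(g^{-1})=H(g)$.

If $r\ne p$ splits as $\rf\overline\rf$, then $T_\rf A$ and $T_{\overline\rf}A$ are dual to each other, and the action on $T_\rf A$ identifies $C_r\subseteq\U(\Q_r)$ with $\Gl_n(\Z_r)\subseteq\Gl_n(\Q_r)$. An element $g$ with elementary divisors $r^{\mu_1},\dots,r^{\mu_n}$ has $H(g)=r^{\sum|\mu_i|}$ and $v_\rf(\Nr(g))=\sum\mu_i$. In particular
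\begin{equation}\label{normbound}
H(\gamma)\ge H(\Nr(\gamma))\quad\text{for all }\gamma\in\Gamma_l ,
\end{equation}
which explains the hypothesis on $R$ in Theorem \ref{threshold}.

\begin{prop}\label{girth}
If $1\ne\gamma\in\U(\Q)$ lies in $1+q\Oh_n\subseteq C_p$, then $H(\gamma)\ge(q/2)^{2n}$.
\end{prop}

\begin{proof}
Choose $\phi:B\to A$ of degree $H(\gamma)$ such that $\gamma\phi$ is an isogeny. Since $D$ is a skew-field, $(\gamma-1)\phi$ is an isogeny. It is divisible by $q$, because $\gamma^*\gamma=1$ forces $\gamma\equiv1\bmod q$ at $\overline\p$ as well as at $\p$. So its degree is at least $q^{2n}$. On the other hand $\deg(\gamma-1)\le2^{2n}$, because the $2n$ eigenvalues of $\gamma$ have absolute value one.
\end{proof}

\subsection{The automorphic spectrum}

Assume $q>2$. Let $C^p:=\prod_{r\neq p}C_r$ and $C(q):=(1+q\Oh_n)\times C^p$, and consider the finite sets
\[ X:=\U(\Q)\backslash\U(\A_f)/C(q),\qquad Y:=\T(\Q)\backslash\T(\A_f)/\Nr(C(q)). \]
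The reduced norm induces a map $\nu:X\to Y$. The group $\U(\Q)$ acts freely on $\U(\A_f)/C(q)$, since the stabilizers are finite and $1+q\Oh_n$ is a torsion-free normal subgroup of $\U(\Q_p)$. Let $V$ be the space of complex functions on $X$ with the $L^2$-norm for the counting measure, and $\delta\in V$ the characteristic function of the class of $1$.

A compactly supported $C^p$-biinvariant function $f$ on $\U(\A_f^p)$ acts on $V$ by
\[ (f\psi)(x)=\sum_{g\in\U(\A_f^p)/C^p}f(g)\psi(xg). \]
We put $\deg f:=\sum_gf(g)$ and $\|f\|^2:=\sum_g|f(g)|^2$, with the same range of summation.

\begin{prop}\label{isometry}
If $H<(q/2)^n$ on the support of $f$, then $\|f\delta\|=\|f\|$.
\end{prop}

\begin{proof}
Let $\tilde f$ be the product of $f$ and the characteristic function of $1+q\Oh_n$, a function on $\U(\A_f)$. Then $(f\delta)(x)=\sum_{\gamma\in\U(\Q)}\tilde f(x^{-1}\gamma)$. If $\gamma_1$ and $\gamma_2$ both contribute, then $\gamma_1^{-1}\gamma_2$ lies in $1+q\Oh_n$ and has height less than $(q/2)^{2n}$. So $\gamma_1=\gamma_2$ by Proposition \ref{girth}. Hence
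\[ \|f\delta\|^2=\sum_{x\in X}\sum_\gamma|\tilde f(x^{-1}\gamma)|^2=\sum_{x\in\U(\A_f)/C(q)}|\tilde f(x^{-1})|^2, \]
and this equals $\|f\|^2$ because $\U(\A_f)$ is unimodular.
\end{proof}

Let $r\neq p$ be split, $\rf\mid r$ and $0\le s\le n$. We denote by $h_{\rf,s}$ the product of $r^{-s(n-s)/2}$ and the characteristic function of the double coset of $\mathrm{diag}(r,\dots,r,1,\dots,1)\in\Gl_n(\Q_r)$, with $s$ entries equal to $r$. On the spherical vector of a representation with Satake parameters $z=(z_1,\dots,z_n)$, it acts by the elementary symmetric function $e_s(z)$, and $g\mapsto h_{\rf,s}(g^{-1})$ acts by $e_s(z^{-1})$ \cite{Gr}. The parameters of the trivial representation are $r^{(n+1)/2-j}$, $1\le j\le n$.

We decompose $L^2(\U(\Q)\U(\R)\backslash\U(\A))$ into an orthogonal sum of irreducible representations $\rho$, so that $V=\bigoplus_\rho\rho^{C(q)}$. The next statement collects all that we need from the theory of automorphic forms.

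\begin{prop}\label{spectrum}
If $\rho^{C(q)}\ne0$, there are a factorization $n=ab$ and a unitary Hecke character $\omega$ of $K$, unramified outside $pd_K$, with the following property. For every split $r\ne p$ and $\rf\mid r$, the Satake parameters of $\rho_r$ are
\[ u_i\,r^{(b+1)/2-j}\quad(1\le i\le a,\ 1\le j\le b),\qquad\text{where }|u_i|=1\text{ and }u_1\cdots u_a=\omega(\rf). \]
\end{prop}

\begin{proof}
We combine three known theorems.

1) The representation $\rho$ is cohomological and $D$ is a skew-field, so $\rho$ has a base change to $(D\otimes\A)^*$ \cite[Th\'eor\`eme A.5.2]{CL}. See also \cite[Theorem VI.2.1]{HT} and \cite[Theorem 5.2.2]{CH} and, for the compatibility at every unramified prime, \cite[Proposition 3.3.4]{CHT} and \cite[Theorem A.1]{Sh}. By the Jacquet--Langlands correspondence \cite[Theorem 5.1]{Ba} we obtain a discrete automorphic representation $\Pi$ of $\Gl_n(\A_K)$. It is conjugate self-dual and has the infinitesimal character of the trivial representation. It is unramified above every $r\nmid pd_K$, because there $C_r$ is hyperspecial and $\rho_r^{C_r}\ne0$. If moreover $r$ splits, then $\Pi_\rf\simeq\rho_r$.

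2) By \cite{MW}, $\Pi=\sigma|\cdot|^{(b-1)/2}\boxplus\dots\boxplus\sigma|\cdot|^{(1-b)/2}$ for a unique factorization $n=ab$ and a unique unitary cuspidal representation $\sigma$ of $\Gl_a(\A_K)$. Thus $\sigma$ is conjugate self-dual and unramified outside $pd_K$. At both embeddings of $K$, its infinitesimal character is $\{b(a+1-2i)/2\mid1\le i\le a\}$.

3) Hence either $\sigma$, or its twist by a conjugate self-dual Hecke character of infinity type $z/|z|$, is regular algebraic. A regular algebraic conjugate self-dual cuspidal representation over a CM-field is tempered at all finite places \cite[Theorem 1.2]{Ca}.

We take for $u_i$ the Satake parameters of $\sigma_\rf$, and for $\omega$ the central character of $\sigma$.
\end{proof}

Both $b$ and $\omega$ are determined by $\rho$. Let $V_{b,\omega}$ be the sum of the corresponding spaces $\rho^{C(q)}$, and $V_b:=\bigoplus_\omega V_{b,\omega}$. We write $\delta_{b,\omega}$ and $\delta_b$ for the orthogonal projections of $\delta$ to these spaces.

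We have $b=n$ if and only if $\rho_l$ is one-dimensional. So $V_n$ consists of the functions which are right invariant under $\SU(\Q_l)$. By strong approximation these are invariant under $\SU(\A_f)$, and by (\ref{onto}) they are exactly the functions which factor through $\nu$. Therefore
\begin{equation}\label{mainterm}
\delta_n=F^{-1}\cdot\mathbf 1_{\nu^{-1}(1)},\qquad\text{where }F:=|\nu^{-1}(1)|\ll q^{n^2-1}.
\end{equation}
To see the bound, note that the number of $(\Oh_n/q)^*$-orbits on $X$ is independent of $q$. Each orbit contains at most $|W|\cdot|\Ff_1(q)|$ points of $\nu^{-1}(1)$, because the kernel of $(\Z/q)^*\to Y$ is the image of $W$.

\subsection{The non-tempered part}

\begin{prop}\label{densityest}
For every $b\mid n$ and all large $q$ we have $\|\delta_b\|^2\ll q^{-(n+1)(b-1)}$.
\end{prop}

Applying Proposition \ref{isometry} to Hecke operators at a single prime leads to the exponent $n(b-1)$, which is too weak. We gain the rest by using many primes at once.

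\begin{proof}
The case $b=1$ is trivial, so let $b\ge2$ and $a=n/b$.

\emph{Step 1: only $O(q)$ characters $\omega$ occur.} The center of $\U$ is a copy of $\T$. The central character of $\rho$ is a character of $\T(\Q)\backslash\T(\A_f)/(\T(\A_f)\cap C(q))$, a group of order $O(q)$. It determines the product $\omega(\rf)^b$ of the Satake parameters for all split $\rf\nmid p$, and hence determines $\omega^b$. Finally, $K$ has only finitely many Hecke characters of order dividing $b$ which are unramified outside $pd_K$.

\emph{Step 2: eigenvalues.} For $z$ as in Proposition \ref{spectrum} we have
\[ e_a(z)=r^{a(b-1)/2}\sum_{j_0+\dots+j_{b-1}=a}r^{-\sum_ssj_s}\,e_{j_0}(u)\cdots e_{j_{b-1}}(u). \]
The terms with $\sum_ssj_s\le1$ are $e_a(u)$ and $r^{-1}e_{a-1}(u)e_1(u)$. Since $|u_i|=1$, we have $e_{a-1}(u)=e_a(u)\overline{e_1(u)}$. Thus
\begin{equation}\label{eigen}
e_a(z)=\omega(\rf)\,r^{a(b-1)/2}\left(1+\frac{|e_1(u)|^2}{r}\right)\left(1+O(r^{-2})\right).
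\end{equation}
Fix $y\ge p|d_K|$, independent of $q$, so large that any product of the factors $1+O(r^{-2})$ in (\ref{eigen}) over distinct primes $r>y$ has real part at least $1/2$.

\emph{Step 3: the amplifier.} Put $Z:=(q/3)^b$. Let $\mathcal N$ be the set of ideals $\nf\subseteq\Oh_K$ whose norm $|\nf|$ is square-free, has no prime factor $\le y$, and lies in $(Z/2,Z]$. The ideals satisfying the first two conditions have the Dirichlet series $\prod_{r>y\text{ split}}(1+2r^{-s})$. This is $\zeta_K(s)$ times an Euler product which converges absolutely for $\mathrm{Re}(s)>1/2$ and does not vanish at $s=1$. So $|\mathcal N|\gg Z$ for large $q$, by the Wiener--Ikehara theorem. Fix $\omega$ and put
\[ f:=\sum_{\nf\in\mathcal N}\overline{\omega(\nf)}\,f_\nf,\qquad f_\nf:=\prod_{\rf\mid\nf}h_{\rf,a}, \]
the product being taken in the Hecke algebra. By (\ref{eigen}), $f$ acts on each $\rho^{C(q)}\subseteq V_{b,\omega}$ by a scalar of real part at least $\frac12\sum_{\nf}|\nf|^{a(b-1)/2}\gg Z^{1+a(b-1)/2}$. Since $f$ preserves every $\rho^{C(q)}$, we get
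\begin{equation}\label{lower}
\|f\delta\|^2\gg Z^{2+a(b-1)}\|\delta_{b,\omega}\|^2 .
\end{equation}

On the support of $f_\nf$ the height is $|\nf|^a\le(q/3)^n$, so Proposition \ref{isometry} applies to $f$. The supports of the $f_\nf$ are disjoint, as one sees from the valuations of the reduced norm. The number of cosets in the support of $h_{\rf,a}$ is the number of $a$-dimensional subspaces of $\F_r^n$, which is at most $r^{a(n-a)}\prod_{i\ge1}(1-r^{-i})^{-1}$. Hence $\|f_\nf\|^2\ll\prod_{\rf\mid\nf}(1+1/r)=\sum_{\mathfrak d\mid\nf}|\mathfrak d|^{-1}$, and
\begin{equation}\label{upper}
\|f\delta\|^2=\sum_{\nf\in\mathcal N}\|f_\nf\|^2\ll\sum_{\mathfrak d}\frac1{|\mathfrak d|}\cdot\frac Z{|\mathfrak d|}\ll Z .
\end{equation}
By (\ref{lower}) and (\ref{upper}), $\|\delta_{b,\omega}\|^2\ll Z^{-1-a(b-1)}\ll q^{-b-n(b-1)}$. Summing over the $O(q)$ characters $\omega$ finishes the proof.
\end{proof}

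\subsection{Proof of Theorem \ref{threshold}}

Put $e:=v_\lf(t)$.

\emph{The upper bound.} Let $M:=T_\lf A$. An element $\gamma\in\Gamma_l$ is determined by the lattice $\gamma M$ up to the finite group $\Aut(A,\lambda)$. Let $l^i$ and $l^j$ be the indices of $M\cap\gamma M$ in $M$ and in $\gamma M$. If $\Nr(\gamma)=t$ and $H(\gamma)\le R$, then $i-j=e$ and $l^{i+j}\le R$. A lattice of rank $n$ has $O(l^{i(n-1)})$ sublattices of index $l^i$, and equally many overlattices of that index. Summing a geometric series, we find that there are $O(R^{n-1})$ such $\gamma$. Now divide by $|\Ff_t(q)|\asymp q^{(n+1)(n-1)}$.

\emph{The lower bound.} The reduction map $\Ff_t(pq)\to\Ff_t(q)$ is onto with fibers of equal size, so $\theta(t,q,R)\ge\theta(t,pq,R)$. We may therefore assume that $q$ is large. We may also assume that $R\ge q^{n+1}$. Since $R\ge l^{|e|}$, we can choose $i,j\ge0$ with
\[ i-j=e\quad\text{and}\quad R/l^2<l^{i+j}\le R. \]
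Let $f$ be the element of the spherical Hecke algebra at $\lf$ which acts by
\[ (z_1^i+\dots+z_n^i)(z_1^{-j}+\dots+z_n^{-j}). \]
(Power sums play the role of the Chebyshev polynomials in \cite{LPS}. The function $f$ need not be positive, but its eigenvalues involve no logarithmic factors.)

The first power sum is a linear combination of products $e_{s_1}(z)e_{s_2}(z)\cdots$ with $s_1+s_2+\dots=i$, and similarly for the second. Hence every $g$ in the support of $f$ satisfies $H(g)\le l^{i+j}\le R$ and $v_\lf(\Nr(g))=e$. Evaluating on the trivial representation gives $\deg f\gg R^{(n-1)/2}$. On $V_b$, the operator norm of $f$ is at most $n^2R^{(b-1)/2}$. So Proposition \ref{densityest} yields
\begin{equation}\label{variance}
\|f(\delta-\delta_n)\|^2\ll\sum_{b\mid n,\ b<n}R^{b-1}q^{-(n+1)(b-1)}.
\end{equation}

The inclusion $C_p\subseteq\U(\A_f)$ induces a map $\Ff_t(q)\to X$ whose fibers have at most $|\Aut(A,\lambda)|$ elements. Let $x\in\Ff_t(q)$. For $g$ in the support of $f$ we have $\Nr(xg)\in t\,\Nr(C(q))$, because $t\in\Lambda_l$. So $\nu(xg)=1$, and (\ref{mainterm}) gives
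\[ (f\delta_n)(x)=\deg f/F. \]
If $(f\delta)(x)\ne0$, then there is some $\gamma\in\U(\Q)\cap xgC(q)$ with $g$ in the support of $f$. This $\gamma$ lies in $\Gamma_l$, represents $x$ and has height at most $R$. Moreover $\Nr(\gamma)/t$ lies in $W\cap(1+q\Z_p)=\{1\}$.

Consequently, at every $x$ which is not counted by $\theta(t,q,R)$, the function $f(\delta-\delta_n)$ takes the value $-\deg f/F$. From (\ref{mainterm}) and (\ref{variance}) we obtain
\[ 1-\theta(t,q,R)\ll\frac{F^2\,\|f(\delta-\delta_n)\|^2}{q^{n^2-1}(\deg f)^2}\ll\sum_{b\mid n,\ b<n}\left(\frac{q^{n+1}}R\right)^{n-b}\ll\left(\frac{q^{n+1}}R\right)^{n/2}. \]
This proves Theorem \ref{threshold}.\qed

\section{Applications}\label{appl}

\subsection{Dense subgroups of unitary quasi-isogenies}

\begin{theorem}\label{main}
Let $p$ be a prime and $n\ge3$.

i) For every prime $l\ne p$ there is an admissible pair $(A,\lambda)$, in particular a geometrically simple principally polarized abelian variety of dimension $n$ over a finite field, such that
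\[ \Gamma_l=\left\{\gamma\in\End(A)\left[\tfrac1l\right]\;\middle|\;\gamma^*\gamma=1\right\}\subseteq\Aut(A[\p^\infty])=\Smo_n \]
is a dense subgroup.

ii) For every admissible pair, $\Gamma_l$ is dense in $\Smo_n$ for a set of primes $l$ of positive lower density. This applies in particular to the pair over $\F_p$ of Theorem \ref{existence}, ii).
\end{theorem}

\begin{proof}
i) Choose $u\in\Z_p^*$ such that $-1$ and $u$ topologically generate $\Z_p^*$. This is an open condition on $u$, and it implies $u\ne u^{-1}$. The ring $\Z[1/l]$ is dense in $\R\times\prod_{r\ne l}\Z_r$. So there is $\tau\in\Z[1/l]$ with $|\tau|<2$ which is close to $u+u^{-1}$ in $\Z_p$ and, if $2\nmid pl$, close to $5+5^{-1}$ in $\Z_2$.

Let $t$ be a root of $x^2-\tau x+1$. Then $K:=\Q(t)$ is imaginary quadratic, $t\in\Oh_K[1/l]$ and $t\overline t=1$. By Hensel's lemma, $p$ splits in $K$ and the two images of $t$ in $\Z_p$ are close to $u$ and $u^{-1}$. Likewise $2$ splits if $2\nmid pl$. As $t$ has infinite order, it is not a unit of $\Oh_K$, and so $l$ splits too. Thus $2$ splits in all cases and $d_K$ is odd.

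By Theorem \ref{existence}, i) there is an admissible pair with center $K$. By Proposition \ref{local}, iii), $\Lambda_l$ contains $-1$ and $t$, so it is dense in $\Z_p^*$. Since $\SU(\Q_l)\simeq\Sl_n(\Q_l)$, Proposition \ref{closure} shows that $\Gamma_l$ is dense.

ii) If $p=2$, then $d_K$ is odd because $p$ splits, so $-1\in W$ by Proposition \ref{local}, iii). Hence Corollary \ref{quadratic} applies for every $p$.
\end{proof}

\begin{remark}
1) If $l$ does not split in $K$, then $\Lambda_l$ is finite and $\Gamma_l$ is not dense. It follows that the finite field in i) has to depend on $l$. Indeed, only finitely many centers occur over a given finite field, and a prime congruent to $-1$ modulo all their discriminants splits in none of them.

2) For the pair over $\F_p$, both $\lambda$ and $A[\p^\infty]$ are defined over $\F_p$. So for $l$ as in ii), $\Gamma_l\rtimes\Gal(\F_{p^n}/\F_p)$ is dense in the extended stabilizer group $\Smo_n\rtimes\Gal(\F_{p^n}/\F_p)$ of this formal group.
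\end{remark}

\subsection{The rate of approximation}\label{rate}

\begin{prop}\label{all}
In the situation of section \ref{bounded} there is a constant $c$ with the following property. For all $q$ and all $t\in\Lambda_l$, every $x\in\Ff_t(q)$ is represented by some $\gamma\in\Gamma_l$ with
\[ \Nr(\gamma)=t\quad\text{and}\quad H(\gamma)\le\max\{H(t),\,cq^{2n+2}\}. \]
\end{prop}

\begin{proof}
Write $t=\zeta\beta^j$ with $\zeta\in W$, and put $t_1:=\zeta\beta^{\lceil j/2\rceil}$ and $t_2:=\beta^{\lfloor j/2\rfloor}$. Then $t=t_1t_2$ and $H(t)=H(t_1)H(t_2)$, and the two factors $H(t_i)$ differ by a factor of at most $H(\beta)$.

By Theorem \ref{threshold} there is a constant $c_0$ such that $\theta(t_i,q,R_i)>1/2$ for $R_i:=\max\{H(t_i),c_0q^{n+1}\}$. Let $\mathcal E_i\subseteq\Ff_{t_i}(q)$ be the set counted by $\theta(t_i,q,R_i)$. The subsets $\mathcal E_1$ and $x\mathcal E_2^{-1}$ of $\Ff_{t_1}(q)$ must meet. So $x$ is represented by a product $\gamma_1\gamma_2$ of reduced norm $t$ and height at most $R_1R_2$. If both $H(t_i)$ are at least $c_0q^{n+1}$, then $R_1R_2=H(t)$. Otherwise $R_1R_2\le H(\beta)c_0^2q^{2n+2}$.
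\end{proof}

Now let $(A,\lambda)$ be admissible and $l$ any prime for which $\Gamma_l$ is dense. Then $l$ splits in $K$, and $\Nr(\Gamma_l)=\Lambda_l=W\times\beta^\Z$. For $x\in\Smo_n$ and $q=p^m$ we put
\begin{align*}
H_q(x)&:=\min\{H(\gamma)\mid\gamma\in\Gamma_l,\ \gamma\equiv x\bmod q\},\\
H'_q(x)&:=\min\{H(t)\mid t\in\Lambda_l,\ t\equiv\Nr(x)\bmod q\}.
\end{align*}
Thus $H_q(x)$ is the least height of an element of $\Gamma_l$ which agrees with $x$ on $A[\p^m]$, while $H'_q(x)$ is given by a discrete logarithm in $(\Z/q)^*/W$.

\begin{theorem}\label{exact}
In this situation, with $c$ as in Proposition \ref{all}:

i) For all $x\in\Smo_n$ and all $q$ we have $H'_q(x)\le H_q(x)\le\max\{H'_q(x),cq^{2n+2}\}$. In particular, $H_q(x)=H'_q(x)$ outside a set of Haar measure $O(q^{-1}\log q)$.

ii) For all sufficiently large $m$,
\[ \max_{x\in\Smo_n}H_{p^m}(x)=H(\beta)^{\lfloor(p-1)p^{m-1}/(2|W|)\rfloor}. \]
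\end{theorem}

\begin{proof}
i) The inequalities follow from (\ref{normbound}) and Proposition \ref{all}. There are $O(\log q)$ elements $t\in\Lambda_l$ with $H(t)<cq^{2n+2}$, and each congruence $\Nr(x)\equiv t$ defines a set of measure $O(q^{-1})$.

ii) For $q>2$ the group $W$ embeds into $(\Z/q)^*$. By density, the quotient is generated by $\beta$, and its order is $M:=(p-1)p^{m-1}/|W|$. Every class has the form $\beta^j$ with $|j|\le\lfloor M/2\rfloor$, and some class has no representative with smaller $|j|$. Hence $\max_xH'_q(x)=H(\beta)^{\lfloor M/2\rfloor}$. For large $m$ this exceeds $cq^{2n+2}$, and we conclude by i).
\end{proof}

\begin{example}
Let $p=2$ and $n=3$, and take the pair over $\F_2$ with Weil polynomial $x^6-2x^3+8$. Here $K=\Q(\sqrt{-7})$ and $W=\{\pm1\}$. For $l=11$ we can take $\beta=(2+\sqrt{-7})/(2-\sqrt{-7})$. Since $\sqrt{-7}\equiv\pm5\bmod8$ in $\Z_2$, we get $\beta\equiv3\bmod8$. So $\Gamma_{11}$ is dense in $\Smo_3$ by Proposition \ref{closure}. For large $m$, the height needed to reach all of $\Smo_3$ modulo $2^m$ is exactly $11^{2^{m-3}}$.
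\end{example}

\begin{remark}
By Proposition \ref{all}, every element of $\Ff_1(q)$ is reached at height $O(q^{2n+2})$. By Proposition \ref{girth}, for $q\ge p^2$ the non-trivial elements in the kernel of $\Ff_1(q)\to\Ff_1(q/p)$ need height at least $(q/2p)^{2n}$. We have not been able to close this gap. For $n=2$ it would correspond to the gap between the exponents $4/3$ and $2$ for the diameter of the graphs of \cite{LPS}, cf.\ \cite{Sa}.
\end{remark}

\subsection{Dense subgroups of automorphisms}

Since $\Aut(A,\lambda)$ is finite, one prime has to be inverted in Theorem \ref{main}. Without a polarization, one can ask whether any prime is needed. Let us say that an abelian variety $A/\overline\F_p$ \emph{has dense automorphisms} if $A[p^\infty]$ has a direct factor $\Gf$, formal of dimension one and height $n$, such that the automorphisms of $A$ preserving $\Gf$ have dense image in $\Aut(\Gf)=\Smo_n$.

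\begin{theorem}\label{noprime}
For every $p$ and $n\ge3$, the least dimension of an abelian variety with dense automorphisms is $2n$.
\end{theorem}

\begin{proof}
Suppose that $A$ has dense automorphisms and $\dim A<2n$. The parts of $A[p^\infty]$ of slopes $1/n$ and $(n-1)/n$ have the same height. This height is a multiple of $n$, so it equals $n$. Hence $A$ is isogenous to $B\times B'$, where $B$ is simple and the slope $1/n$ does not occur in $B'$. So $\End(A)$ acts on $\Gf$ through $D:=\End(B)\otimes\Q$.

By density, $D\otimes\Q_p\to\Oh_n\otimes\Q$ is onto, so $\Oh_n\otimes\Q$ is one of the simple factors of $D\otimes\Q_p$. Thus $D$ has degree $n$ over its center $L$, which is a CM-field as $B$ is not super-singular. From $n[L:\Q]=2\dim B<4n$ we see that $L$ is imaginary quadratic. The reduced norms of automorphisms then lie in the finite group $\Oh_L^*$, contradicting density.

For the construction, take $u$ as in the proof of Theorem \ref{main}, and an integer $\tau>2$ close to $u+u^{-1}$ in $\Z_p$. A root $\eta$ of $x^2-\tau x+1$ is a unit in a real quadratic field in which $p$ splits. Let $L$ be the compositum of this field with an imaginary quadratic field in which $p$ splits, and write $p\Oh_L=\Pf\overline\Pf\Qf\overline\Qf$. Choose $h\ge1$ and $\alpha$ with $(\alpha)=(\Pf\overline\Pf^{\,n-1}\Qf^n)^h$.

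Then $\pi:=p^{nh}\alpha/\overline\alpha$ is a Weil $p^{2nh}$-number with the four distinct slopes $1/n$, $(n-1)/n$, $1$ and $0$. So every power of $\pi$ generates $L$. The associated variety $A$ is therefore geometrically simple of dimension $2n$, and its endomorphism algebra has degree $n$ and invariant $1/n$ at $\Pf$. After an isogeny, $\End(A)$ is a maximal order \cite[Theorem 3.13]{Wa}, and its completion at $\Pf$ is $\End(A[\Pf^\infty])=\Oh_n$.

By \cite[Theorem 9]{N}, applied to the set of infinite places, the closure of $\Aut(A)$ in $\Smo_n$ consists of all $x$ such that $\Nr(x)$ lies in the closure of $\Oh_L^*$ in $\Z_p^*$. This is all of $\Smo_n$, since $-1,\eta\in\Oh_L^*$.
\end{proof}

\end{document}
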